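\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A short proof of the 4/3 bound for TSP on cubic 3-edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We study the travelling salesman problem in the shortest path metric of an unweighted graph $G$ on $n$ vertices. A tour in this metric is a closed walk of $G$ that visits every vertex. The edges of the walk, taken with multiplicity, form a connected spanning Eulerian multigraph, and the aim is to make their number small.

Our concern is the case where $G$ is cubic and 3-edge-connected. Both the optimum and the Held-Karp bound are at least $n$, so a tour of length $cn$ bounds the approximation ratio and the integrality gap by $c$. Gamarnik, Lewenstein and Sviridenko~\cite{GLS} were the first to bring $c$ below $3/2$. Aggarwal, Garg and Gupta~\cite{AGG} then showed that a tour of length at most $4n/3$ can be found in polynomial time, using Mader's splitting-off theorem and a theorem of Jackson and Yoshimoto on even subgraphs. Boyd et al.~\cite{BSSS} extended this to bridgeless cubic graphs. The simplest proof known to us is that of M\"omke and Svensson~\cite{MS}, which gives $4n/3-2/3$ for all 2-connected graphs of maximum degree 3. It combines a depth-first search tree with a random perfect matching that contains each edge with probability $1/3$. It therefore needs Edmonds' theorem on the perfect matching polytope~\cite{Edmonds}, and its algorithm needs to optimize over that polytope. Longer arguments give better constants: Dvo\v{r}\'ak, Kr\'al' and Mohar~\cite{DKM} obtained $9/7$, and Wigal, Yoo and Yu~\cite{WYY} obtained $5/4$.

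In this paper we prove the theorem of~\cite{AGG} from first principles. The proof is one induction, whose step deletes a vertex and counts the edges of two walks. It uses no matchings, no linear programming and no quoted theorem, and the only subroutine of the algorithm is finding bridges. The tour is found in $O(n^2)$ time and has length at most $5n/4-1$, which matches the bound of~\cite{WYY}.

The closest earlier work is~\cite{WYY}, and we take several ideas from it: cutting a graph into a chain of bridgeless parts, weighing the cost of crossing a part against the cost of touring it, and averaging over two routes. Our function $\phi$ is a rescaling of the bound conjectured in~\cite{DKM} and proved in~\cite{WYY}. The cases $y=z$, $y=x$ and $x,y,z$ distinct of our Theorem~\ref{two} correspond to Theorem~2.4(T1), Theorem~2.4(T4) and Lemma~3.2 of~\cite{WYY}. There, these inequalities are proved within a long induction that also describes the graphs for which they are tight or nearly tight. Our contribution is the proof. Once the three inequalities are read as one statement about two walks with a common start, that statement follows directly from its own smaller instances, and no such description is needed.

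\section{Preliminaries}
A walk in a connected graph $H$ is {\em spanning} if it visits every vertex of $H$. Let $\ell_H(u,v)$ be the least length of a spanning walk from $u$ to $v$. A closed walk can be started at any of its vertices, so $\ell_H(u,u)$ does not depend on $u$.

A {\em piece} is a simple connected graph that has no bridge and has maximum degree at most 3. A single vertex is a piece, which we call {\em trivial}. In a nontrivial piece every vertex has degree 2 or 3. A {\em port} of a piece is a vertex of degree at most 2. We put
\[
\phi(H)=4\bigl(|V(H)|-1\bigr)-|E(H)|.
\]
The following lemma describes what is left when a port is deleted.

\begin{lemma}\label{ring}
Let $x$ be a port of a nontrivial piece $H$. Then $H$ consists of $x$, disjoint pieces $B_1,\dots,B_k$ with $k\ge1$, and $k+1$ {\em ring edges}
\[
xa_1,\quad b_1a_2,\quad \dots,\quad b_{k-1}a_k,\quad b_kx,
\]
where $a_h$ and $b_h$ are ports of $B_h$. If $B_h$ is nontrivial, then $a_h\ne b_h$ and neither of them is a port of $H$. Moreover,
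\begin{equation}\label{budget}
\phi(H)=3k-1+\sum_{h=1}^k\phi(B_h).
\end{equation}
\end{lemma}
\begin{proof}
The vertex $x$ has two neighbours $a$ and $b$. Since $xa$ is not a bridge, $H-x$ is connected. Every bridge of $H-x$ separates $a$ from $b$, for otherwise it would be a bridge of $H$. So these bridges all lie on one path from $a$ to $b$, and deleting them leaves pieces $B_1,\dots,B_k$, which we number along the path. A vertex of a nontrivial $B_h$ has at least two edges inside $B_h$. Hence it meets at most one ring edge, and if it meets one then its degree in $H$ is 3. Finally, (\ref{budget}) follows from $|V(H)|-1=\sum_h|V(B_h)|$ and $|E(H)|=k+1+\sum_h|E(B_h)|$.
\end{proof}

\section{Algorithm}
The algorithm deletes one vertex of $G$ and builds two spanning walks in what remains, both starting at the same neighbour of the deleted vertex. It then closes the shorter walk into a tour. The two walks are built together, by recursion on the pieces of Lemma~\ref{ring}, and it is their total length that we bound. This leads to the following stronger theorem.

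\begin{theorem}\label{two}
Let $x,y,z$ be ports of a piece $H$, not all three equal unless $H$ is trivial. Then
\[
\ell_H(x,y)+\ell_H(x,z)\le\phi(H),
\]
and the inequality is strict if $x,y,z$ are pairwise distinct.
\end{theorem}

\begin{proof}
We use induction on $|V(H)|$. If $H$ is trivial, both sides are 0. Otherwise we apply Lemma~\ref{ring} at $x$. Write $\ell_h$ for $\ell_{B_h}$ and $\phi_h$ for $\phi(B_h)$. Let $p_h=\ell_h(a_h,b_h)$ be the cost of {\em crossing} $B_h$, and let $q_h=\ell_h(a_h,a_h)$ be the cost of {\em touring} it. Since $a_h\neq b_h$ unless $B_h$ is trivial, the induction hypothesis shows that each of
\begin{equation}\label{ih}
2p_h,\qquad p_h+q_h,\qquad p_h+\ell_h(a_h,t),\qquad p_h+\ell_h(b_h,t)
\end{equation}
is at most $\phi_h$, where $t$ is any port of $B_h$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick,
  pc/.style={draw,rounded corners,minimum width=1.2cm,minimum height=0.7cm},
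  tw/.style={double,double distance=1.5pt}]
\node[draw,circle,inner sep=2pt] (x) at (4.9,1.5) {$x$};
\node[pc,label=below:{$p_1$}] (A) at (0,0) {$B_1$};
\node (D) at (1.9,0) {$\cdots$};
\node[pc,label=below:{$\ell_j(a_j,t)$}] (B) at (3.8,0) {$B_j$};
\node[pc,label=below:{$q_{j+1}$}] (C) at (6,0) {$B_{j+1}$};
\node (E) at (7.9,0) {$\cdots$};
\node[pc,label=below:{$q_k$}] (F) at (9.8,0) {$B_k$};
\draw (x) -| (A);
\draw (A) -- (D);
\draw (D) -- (B);
\draw[dotted] (B) -- (C);
\draw[tw] (C) -- (E);
\draw[tw] (E) -- (F);
\draw[tw] (x) -| (F);
\end{tikzpicture}
\end{center}
\caption{\label{fig}The forward walk to $t\in B_j$. Double lines are ring edges used twice, and the dotted ring edge is not used.}
\end{figure}

We use three kinds of spanning walks from $x$. The {\em forward walk} to a vertex $t\in B_j$ is shown in Figure~\ref{fig}. It begins with a closed detour that tours $B_k,\dots,B_{j+1}$ and uses twice each of the $k-j$ ring edges linking these pieces to $x$. It then follows $j$ ring edges from $x$ to $a_j$, crossing $B_1,\dots,B_{j-1}$ on the way. It ends with a shortest spanning walk of $B_j$ from $a_j$ to $t$. The {\em backward walk} to $t$ is its mirror image, and enters $B_j$ at $b_j$. These walks have lengths $\alpha_j+\ell_j(a_j,t)$ and $\beta_j+\ell_j(b_j,t)$, where
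\[
\alpha_j=(2k-j)+\sum_{h<j}p_h+\sum_{h>j}q_h,\qquad
\beta_j=(k+j-1)+\sum_{h<j}q_h+\sum_{h>j}p_h,
\]
and the terms in parentheses count ring edges. The {\em round walk} goes once around the ring, using $k+1$ ring edges and crossing every piece.

By (\ref{budget}), our two walks can afford $\phi_h$ steps inside each $B_h$ and $3k-1$ steps on ring edges. Up to exchanging $y$ and $z$, there are three cases.
\begin{enumerate}
\item {\em $y$ and $z$ lie in the same piece $B_j$.} By (\ref{budget}) and (\ref{ih}),
\[
\alpha_j+\beta_j=3k-1+\sum_{h\ne j}(p_h+q_h)\le\phi(H)-\phi_j .
\]
Reversing the ring if necessary, assume $\alpha_j\le\beta_j$. The forward walks to $y$ and to $z$ then have total length at most
\[
\phi(H)-\phi_j+\ell_j(a_j,y)+\ell_j(a_j,z).
\]
If $B_j$ is nontrivial then $a_j\notin\{y,z\}$, by Lemma~\ref{ring}. So by induction the total is at most $\phi(H)$, and it is smaller when $y\ne z$.

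\item {\em $y\in B_i$ and $z\in B_j$, with $i<j$.} Take the backward walk to $y$ and the forward walk to $z$. Every piece is crossed by at least one of them, so their total length inside $B_h$ is one of the sums in (\ref{ih}). On ring edges they take $(k+i-1)+(2k-j)<3k-1$ steps. The total is less than $\phi(H)$.

\item {\em $y=x$ and $z\in B_j$.} Take the round walk and the forward walk to $z$. Again their total length inside $B_h$ is one of the sums in (\ref{ih}). On ring edges they take $(k+1)+(2k-j)=3k+1-j$ steps. If $k\ge2$, we direct the ring so that $j\ge2$, and we are done. If $k=1$, we have used one ring edge too many. But then $a_1\ne b_1$, because $H$ is simple. So $a_1,b_1,z$ are pairwise distinct by Lemma~\ref{ring}, and the strict inequality $p_1+\ell_1(a_1,z)<\phi_1$ saves the extra edge.\qedhere
\end{enumerate}
\end{proof}

The proof never needs the walks inside the pieces to be shortest, only that they satisfy the stated bounds. Each case also uses just one instance of the induction hypothesis for each $B_h$. So two walks meeting the bound of Theorem~\ref{two} can be found with one recursive call per piece. In Case~1 we first make the calls for $h\ne j$, compute $\alpha_j$ and $\beta_j$ from the walks returned, and then make the call for $B_j$. Every call disposes of one vertex, so there are $|V(H)|$ calls in all. Each spends linear time on finding bridges and joining walks, and the total time is $O(|V(H)|^2)$.

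It remains to close one of the walks into a tour. The only cubic 3-edge-connected graph with fewer than four vertices is a triple edge, which has a tour of length $2<4n/3$.

\begin{theorem}\label{main}
Given a cubic 3-edge-connected graph $G$ on $n\ge4$ vertices, one can find in $O(n^2)$ time a connected spanning Eulerian multigraph in $G$ with at most $5n/4-1<4n/3$ edges.
\end{theorem}
\begin{proof}
The graph $G$ is simple, since a loop or two parallel edges would give a cut with at most two edges. Let $v$ be a vertex with neighbours $x,y,z$, and let $H=G-v$. Suppose that $V(H)$ splits into two nonempty parts with at most one edge between them. One part contains at most one of $x,y,z$, so at most two edges of $G$ leave it, a contradiction. Hence $H$ is a piece with three distinct ports $x,y,z$, and
\[
\phi(H)=4(n-2)-(3n/2-3)=5n/2-5.
\]
Theorem~\ref{two} gives spanning walks of $H$ from $x$ to $y$ and from $x$ to $z$ of total length at most $5n/2-6$. The shorter has length at most $5n/4-3$, and two edges at $v$ close it into a tour of $G$.
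\end{proof}

The count in~\cite{AGG} is carried out in the sharper form $\lfloor4n/3\rfloor-2$, which requires $n\ge6$. Our bound $\lfloor5n/4\rfloor-1$ is no larger than this for $n=6$, $n=10$ and all $n\ge12$. For $n=8$ we must shorten a tour with 9 edges. In such a tour one vertex has degree 4 and the others have degree 2, so it consists of a cycle $c_0c_1\dots c_6$ and a doubled edge to the eighth vertex $w$. If two neighbours of $w$ are consecutive on the cycle, we insert $w$ between them. Otherwise we may take the neighbours to be $c_0,c_2,c_4$. The chords of the cycle are then either $c_1c_5,c_3c_6$ or $c_1c_6,c_3c_5$, and accordingly $wc_2c_1c_5c_4c_3c_6c_0w$ or $wc_0c_6c_1c_2c_3c_5c_4w$ is a tour with 8 edges. Thus the sharper form also holds for every $n\ge6$.

\section{Conclusions}
One inequality on pairs of walks gives the $4n/3$ bound for cubic 3-edge-connected graphs, with room to spare. It also gives the full tour bound $(5n+n_2)/4-1$ of~\cite{WYY} for a simple 2-connected graph $G$ of maximum degree at most 3 with $n_2$ vertices of degree 2. If $G$ is 3-edge-connected, this is Theorem~\ref{main}. Otherwise some $G-e$ has a bridge, and the argument of Lemma~\ref{ring} shows that $G$ is a ring of $k\ge2$ pieces joined by $k$ edges, with $\phi(G)=3k-4+\sum_h\phi_h$. Crossing each piece at cost at most $\phi_h/2$ gives a tour of length at most
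\[
k+\frac12\sum_h\phi_h=\frac{\phi(G)+4-k}{2}\le\frac{\phi(G)}2+1=\frac{5n+n_2}{4}-1 .
\]

Theorem~\ref{two} does not extend to graphs with parallel edges. Two vertices joined by two edges have $\phi=2$, while crossing and touring them cost $1+2$. The bound of Theorem~\ref{main}, rounded down, is attained by $K_4$ and by the Petersen graph.

\end{document}
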